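\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\calS}{\mathcal S}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathcal N}
\newcommand{\gal}{\mathrm{Gal}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\title{Indecomposable summands of rings of integers\\ in wildly ramified cyclic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the indecomposable $\Z_p[G]$-lattices which occur in rings of integers of Galois extensions with a fixed group $G$. Elder proved that only finitely many occur when $G$ is cyclic of order $8$, although this group has infinitely many indecomposable lattices. We show that for no prime $p$ does such finiteness hold for all cyclic $p$-groups. For $p\ge5$ it already fails in order $p^3$, which is the smallest order possible.

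We deduce a necessary and sufficient condition for finiteness which applies to every finite group without a cyclic Sylow subgroup of order $16$ or $27$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $p$ be a prime and let $L/K$ be a Galois extension of number fields with group $G$. By the Krull--Schmidt theorem, $\Z_p\otimes\oo_L$ is a direct sum of indecomposable $\Z_p[G]$-lattices which are unique up to isomorphism. We write $\calS_p(G)$ for the set of isomorphism classes obtained in this way as both $L$ and $K$ vary. Similarly, $\calS(G)$ denotes the set of classes of indecomposable $\Z[G]$-lattices which are direct summands of some $\oo_L$. Tamely ramified extensions contribute only projective lattices, so the size of these sets is a question about wild ramification.

By results of Heller and Reiner \cite{HR} and Jones \cite{Jones}, the ring $\Z_p[G]$ has finitely many indecomposable lattices if and only if a Sylow $p$-subgroup of $G$ is cyclic of order at most $p^2$. The ring $\Z[G]$ has finitely many if and only if this holds for all $p$ (cf.\ \cite[\S33A]{CR}). For cyclic extensions of degree $p$ and $p^2$ the summands of $\oo_L$ were computed in \cite{RVM} and \cite{Elder95}.

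For larger cyclic groups, the work of Elder shows that rings of integers are far simpler than arbitrary lattices. In \cite{Elder02} he determines the $\Z_p[G]$-structure for all totally ramified cyclic $p$-extensions of $p$-adic fields whose first ramification break exceeds $pe/(2(p-1))$, where $e$ is the absolute ramification index of the base field. In \cite{Elder06} he treats cyclic extensions of degree $8$ with no restriction on the ramification, and finds that only $23$ of the infinitely many indecomposable lattices appear. In contrast, infinitely many appear in biquadratic extensions (\cite{Elder98,BE}). Elder's results lead to the following question.

\begin{question}\label{question}
Is $\calS_p(G)$ finite for every cyclic $p$-group $G$? More generally, for which finite groups is it finite?
\end{question}

We know of no earlier example of a cyclic group for which $\calS_p(G)$ is infinite. Our main theorem provides one for every prime.

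\begin{theorem}\label{main}
Let $G$ be cyclic of order $p^n$, where $n=3$ if $p\ge5$, $n=4$ if $p=3$ and $n=5$ if $p=2$. For every integer $m$ there exist a field $K=\Q_p(p^{1/e})$ and a totally ramified Galois extension $L/K$ with group $G$ such that $\oo_L$ has an indecomposable $\Z_p[G]$-summand of $\Z_p$-rank at least $m$.
\end{theorem}

The extensions in the proof have a first ramification break which is very small compared with the second. On suitable quotients of ideals, a truncated logarithm of a generator of $G$ then acts like differentiation of polynomials. This allows us to solve certain systems of linear congruences which are defined by the $\Z_p[G]$-structure alone. Their solutions recover, to high precision, multiplication by an element of $K$ of small positive valuation. Every direct decomposition of $\oo_L$ has to respect this operation, and so one summand must be large.

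Theorem \ref{main} is the main step towards the second part of Question \ref{question}.

\begin{theorem}\label{classification}
Let $G$ be a finite group with Sylow $p$-subgroup $P$. Assume that $P$ is not cyclic of order $16$ or $27$. Then $\calS_p(G)$ is finite if and only if $P$ is cyclic and either $|P|\le p^2$ or $|P|=8$.
\end{theorem}

\begin{remark}
We do not decide the two excluded cases. The ``if'' part of Theorem \ref{classification} is a formal consequence of the results quoted above. The examples which we use for non-cyclic $P$ are extensions with a single break, as in \cite{BE}. Garnek \cite{Garnek} uses their analogues in odd characteristic to produce infinitely many indecomposable summands in the cohomology of curves.
\end{remark}

The corresponding statement over $\Z[G]$ reads as follows.

\begin{corollary}\label{global}
Assume that no Sylow subgroup of $G$ is cyclic of order $16$ or $27$. Then $\calS(G)$ is finite if and only if all Sylow subgroups of $G$ are cyclic and $|G|$ is divisible neither by $16$ nor by the cube of an odd prime.
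\end{corollary}

Comparing this with the theorem of Jones we obtain:

\begin{corollary}
If $|G|$ is prime to $6$, then $\calS(G)$ is finite if and only if $\Z[G]$ has finitely many indecomposable lattices.
\end{corollary}

Section \ref{relations} introduces the congruences and ends with an outline of the remaining sections.

{\bf Notations} Trace and norm are written $\Tr_{N/N'}$ and $\Nm_{N/N'}$. For a $p$-adic field $N$ we let $\oo_N$, $\p_N$ and $U_N^{(i)}=1+\p_N^i$ be the valuation ring, its maximal ideal and the higher unit groups. The break of a wildly ramified character of $N^\times$ is the largest $i$ such that it is non-trivial on $U_N^{(i)}$. By local class field theory, the upper breaks of a totally ramified abelian $p$-extension are the breaks of its non-trivial characters. For a finite group $H$ we put $e_H=\frac1{|H|}\sum_{h\in H}h$.

\section{A linear relation attached to a lattice}\label{relations}

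Until the end of Section \ref{computation} we let $n$ be as in Theorem \ref{main} and let $G=\langle\sigma\rangle$ be cyclic of order $p^n$. We put $r=1$ if $p\ge5$ and $r=2$ if $p\le3$.

\subsection{Definition of $R(M)$}\label{def R}

Let $M$ be a $\Z_p[G]$-lattice. Write $V_i$ for the subspace of $\Q_p\otimes M$ fixed by $\sigma^{p^i}$, and let $Z\le G$ be the subgroup of order $p$. We set
\[
A:=V_{r+1}\cap e_ZM,\qquad B:=V_{r+1}\cap M .
\]
Since $r+1<n$, we have $B\subseteq A$. In $\Z_p[G]$ we consider the elements
\[
\nabla:=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(\sigma-1)^i,\qquad
T:=\sum_{j=0}^{p^r-1}\sigma^{pj}.
\]
For $p=3$ we also use $T':=1+\sigma^9+\sigma^{18}$ and $T'':=1+\sigma^3+\sigma^6$, so that $T=T''T'$.

We define $R(M)$ to be the set of pairs $(a,a')\in V_0\times V_0$ for which the following system has a solution.

\medskip\noindent
{\bf Case $p=2$.} The unknown is $\alpha\in A$, and the system is
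\begin{equation}\label{sys2}
\nabla\alpha\equiv a \pmod B,\qquad T\alpha\equiv 2a'\pmod{TB}.
\end{equation}

\noindent
{\bf Case $p=3$.} The unknowns are $\alpha_1,\alpha_2,\alpha_3\in A$, $s\in A\cap V_1$ and $s'\in A\cap V_2$, and the system is
\begin{equation}\label{sys3}
\begin{gathered}
\nabla\alpha_1\equiv s,\quad \nabla\alpha_2\equiv s',\quad \nabla s'\equiv0 \pmod B,\\
T'\nabla^2\alpha_3\equiv0,\quad T'(\alpha_1-\nabla\alpha_3)\equiv a,\quad
T'(\alpha_2-\nabla\alpha_3)\equiv a'\pmod{T'B},\\
T\alpha_3\in TB,\qquad T''s'\in T''(B\cap V_2).
\end{gathered}
\end{equation}

\noindent
{\bf Case $p\ge5$.} The unknowns are $\alpha_1,\dots,\alpha_4\in A$ and $s\in A\cap V_1$, and the system is
\begin{equation}\label{sys5}
\begin{gathered}
\nabla^3\alpha_1\equiv s-a,\quad \nabla^2\alpha_2\equiv s,\quad \nabla^2\alpha_3\equiv s-a'\pmod B,\\
\nabla^2s\equiv0,\quad \nabla^5\alpha_4\equiv0\pmod B,\\
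T\nabla\alpha_2\equiv0,\quad T\alpha_3\equiv T\nabla^2\alpha_4\pmod{TB}.
\end{gathered}
\end{equation}

All modules and maps in these systems are compatible with direct sums. Hence
\begin{equation}\label{additive}
R(M_1\oplus M_2)=R(M_1)\oplus R(M_2).
\end{equation}

\subsection{A criterion for large summands}

The idea of detecting indecomposable modules by linear relations goes back to Gelfand and Ponomarev \cite{GP}. We need only an elementary instance of it. Note that $V_0=K$ if $M=\oo_L$ for a Galois extension $L/K$ of $p$-adic fields with group $G$.

\begin{lemma}\label{criterion}
Let $K$ have absolute ramification index $e$, and let $\gamma\in K$ have normalized valuation $t\ge1$. Let $I$ be a fractional ideal of $K$ and let $1\le m\le e$. Suppose that the first projection of $R(\oo_L)$ is $I$, and that $a'-\gamma a\in\p_K^mI$ for all $(a,a')\in R(\oo_L)$. Then $\oo_L$ has an indecomposable summand of rank at least $m/t$.
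\end{lemma}

\begin{proof}
Write $\oo_L=\bigoplus M_i$ with $M_i$ indecomposable, and let $I_i$ be the first projection of $R(M_i)$. By (\ref{additive}) we have $I=\bigoplus I_i$, so that $I_i=I\cap\Q_pM_i$. Some $I_i$ contains an $\oo_K$-generator $a_0$ of $I$. Given $a_j\in I_i$, choose $a_{j+1}$ with $(a_j,a_{j+1})\in R(M_i)$. Then $a_{j+1}\in\gamma a_j+\p_K^mI\subseteq I$, and therefore $a_{j+1}\in I_i$. By induction, $a_j\equiv\gamma^ja_0\pmod{\p_K^mI}$. The $a_j$ with $jt<m$ thus have valuations which are distinct modulo $e$, so they are linearly independent over $\Q_p$.
\end{proof}

\subsection{Plan of the paper}

In Section \ref{setting} we construct the extensions $L/K$ and translate the three systems into congruences between polynomials. We solve these in Section \ref{computation}, where we verify the hypotheses of Lemma \ref{criterion} with $t\le2$ and $m$ arbitrarily large. Section \ref{proofs} contains the examples for non-cyclic groups and the proofs of the results of the introduction.

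\section{The setting}\label{setting}

\subsection{Definitions and notation}

We fix an integer $b\ge2p^3$ with $b\equiv1\pmod p$ and put
\[
\beta:=b/p^{r+1}\ge2 .
\]
The symbol $O(b)$ stands for a real number of absolute value at most $Cb$, where $C$ depends only on $p$. We next choose odd positive integers $u$ and $e$ such that
\[
\begin{array}{lll}
u\equiv-3b\pmod p,& e=u,&\text{if }p\ge5,\\
2u\equiv b\pmod 9,& e=u,&\text{if }p=3,\\
u\equiv b+2\pmod 4,\quad& \frac{5u+2-b}{4}-e\in\{1,2\},\quad&\text{if }p=2 .
\end{array}
\]
In each case $p\nmid u$. Throughout we assume that $u/b$ exceeds a sufficiently large constant depending only on $p$. In particular $e\ge u$.

Let $K=\Q_p(\pi)$ with $\pi^e=p$, and let $v$ be the valuation on an algebraic closure of $K$ with $v(\pi)=1$. For a finite extension $N/K$ and a real number $w$ we write
\[
N(w):=\{\alpha\in N: v(\alpha)\ge w\}.
\]
Let $N\supseteq N'$ be totally ramified extensions of $K$, and let $\p_N^d$ be the different of $N/N'$. We define
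\[
\delta(N/N'):=\frac{d+1-[N:N']}{[N:K]} .
\]
This number is additive in towers. If $N/N'$ is cyclic of degree $p$ with break $l$, it equals $(p-1)l/[N:K]$. Consider a totally ramified cyclic $p$-extension of $K$ with upper breaks $u_1<u_2<\cdots$. Its lower breaks satisfy $l_1=u_1$ and $l_{i+1}-l_i=p^i(u_{i+1}-u_i)$. The values $\delta_i$ for its successive layers of degree $p$ are therefore given by
\begin{equation}\label{recursion}
p\,\delta_1=(p-1)u_1,\qquad p\,\delta_{i+1}=\delta_i+(p-1)(u_{i+1}-u_i).
\end{equation}

\begin{lemma}\label{trace}
Put $\delta=\delta(N/N')$ and $\Tr=\Tr_{N/N'}$.

a) We have $\Tr(N(w))=N'(w+\delta)$ for every real $w$.

b) If $v(\alpha)+\delta\in v(N'^\times)$, then $v(\Tr\,\alpha)=v(\alpha)+\delta$.

c) If $[N:N']=p$ and $x\in N^\times$ satisfies $v(x)\notin v(N'^\times)$, then for all $\lambda\in N$
\[
v(\lambda)+\delta=\min_{0\le k<p}\bigl(v(\Tr(\lambda x^k))-kv(x)\bigr).
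\]
\end{lemma}

\begin{proof}
Part a) restates the formula $\Tr(\p_N^j)=\p_{N'}^{\lfloor(j+d)/[N:N']\rfloor}$, which follows from \cite[III, \S3, Prop.~7]{Serre}. In the situation of b), part a) shows that the trace maps the graded piece of $N$ of valuation $v(\alpha)$ onto the graded piece of $N'$ of valuation $v(\alpha)+\delta$. Both have $p$ elements, so this map is injective. In c), the inequality $\le$ follows from a), and b) applies to one of the $\lambda x^k$ if $\lambda\neq0$.
\end{proof}

The next lemma is due to MacKenzie and Whaples \cite{MW}. It holds over any $p$-adic field $K$ with normalized valuation $v$ and $e=v(p)$.

\begin{lemma}\label{AS}
Let $f\in K$ with $v(f)=-l$, where $p\nmid l$ and $0<l<pe/(p-1)$, and let $Y^p-Y=f$. Then $K(Y)/K$ is totally ramified and cyclic of degree $p$ with break $l$. A generator $\sigma$ of its Galois group satisfies $v(\sigma Y-Y-1)\ge e-(p-1)l/p$.
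\end{lemma}

\begin{proof}
We have $v(Y)=-l/p$. The polynomial $(Y+X)^p-(Y+X)-f$ differs from $X^p-X$ by terms whose coefficients have valuation at least $e-(p-1)l/p>0$. Hensel's lemma gives $p$ roots in $K(Y)$ and the estimate. The break is $l$ because $\sigma Y-Y$ is a unit and $p\nmid l$.
\end{proof}

\begin{lemma}\label{tower}
There is a totally ramified cyclic extension $F/K$ of degree $p^{n-1}$ with upper breaks
\[
\begin{array}{ll}
u,\ 2u,\ \dots,\ (n-1)u&\text{if $p$ is odd},\\
u,\ 2u+1,\ 2u+1+e,\ 2u+1+2e\quad&\text{if }p=2.
\end{array}
\]
If $p$ is odd, then $F$ may be chosen to contain a root $W$ of $X^p-X-1/p$.
\end{lemma}

\begin{proof}
Since $e$ is odd, $K$ contains no root of unity of order $p$ if $p$ is odd, and none of order $4$ if $p=2$. Hence a character of $K^\times$ of $p$-power order which is trivial on $-1$ is, for every $j$, the $p^j$-th power of a character of $p$-power order. For $i>e/(p-1)$ we have $(U_K^{(i)})^p=U_K^{(i+e)}$. So if $\psi^p$ has break $l>e/(p-1)$, then $\psi$ has break $l+e$. For odd $p$ it now suffices to extract roots of a character defining $K(W)$, which has break $u=e$ by Lemma \ref{AS}.

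Let $p=2$. Then $u<e<2u+1<2e$. For odd $i\le2u+1$ choose $g_i\in U_K^{(i)}\setminus U_K^{(i+1)}$, with $g_e=-1$. Squaring doubles the level of a unit of level less than $e$, and it maps $U_K^{(e)}$ into $U_K^{(2e)}$. It follows that $U_K^{(1)}/U_K^{(2u+2)}$ is the direct product of the cyclic groups generated by the $g_i$, and that $g_u$ has order $4$ in it. Define $\psi$ by $\psi(g_u)=\sqrt{-1}$, $\psi(g_{2u+1})=-1$, and $\psi=1$ on $\pi$ and on all other $g_i$. Then $\psi(-1)=1$, and $\psi^2$ and $\psi$ have breaks $u$ and $2u+1$. A fourth root of $\psi$ defines $F$.
\end{proof}

We fix such an $F$, write $F_i$ for its subfield of degree $p^i$ over $K$, and put $\tau:=\delta(F_r/K)$. From (\ref{recursion}) we obtain
\begin{equation}\label{deltaF}
\begin{array}{ll}
\delta(F_i/F_{i-1})=u-u/p^i&\text{if $p$ is odd},\\[2pt]
\delta(F_1/K)=u/2,\quad \tau=(5u+2)/4\quad&\text{if }p=2,
\end{array}
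\end{equation}
and in all cases
\begin{equation}\label{top}
\delta(F/F_{n-2})-e=-u/p^{r+1}+O(b).
\end{equation}
The smallest break of $F_i/K$ is $u$, so that
\begin{equation}\label{almost fixed}
v(gx-x)\ge v(x)+u/p^i\qquad\text{for }x\in F_i,\ g\in\gal(F/K).
\end{equation}

We call a sequence $\varphi_0,\dots,\varphi_r$ \emph{admissible} if $\varphi_i\in F_i$, $v(\varphi_i)=-b/p^i$, and $v(\varphi_i^p-\varphi_{i-1})\ge0$ for $i\ge1$. By (\ref{almost fixed}),
\begin{equation}\label{norm}
v\bigl(x^p-\Nm_{F_i/F_{i-1}}x\bigr)\ge pv(x)+u/p^i\qquad\text{for }x\in F_i .
\end{equation}
Thus any $\varphi_r\in F_r$ of valuation $-b/p^r$ forms an admissible sequence together with its norms.

\subsection{Some preliminary results}

Fix an admissible sequence and a root $Y$ of $X^p-X-\varphi_0$. For $0\le i\le r$ we set
\[
N_i:=F_i(Y),\qquad z_i:=Y-\varphi_1-\dots-\varphi_i,
\]
and we abbreviate $N:=N_r$ and $z:=z_r$.

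\begin{lemma}\label{basis}
We have $v(z_i)=-b/p^{i+1}$, and in particular $v(z)=-\beta$. The extension $N_i/F_i$ is totally ramified of degree $p$ with $\delta(N_i/F_i)=(p-1)b/p^{i+1}$. For $\lambda_k\in F_i$ we have
\begin{equation}\label{orthogonal}
v\Bigl(\sum_{k=0}^{p-1}\lambda_kz_i^k\Bigr)=\min_kv(\lambda_kz_i^k).
\end{equation}
\end{lemma}

\begin{proof}
Since $e\ge b$, the element $z_i^p-(Y^p-\varphi_1^p-\dots-\varphi_i^p)$ is integral. By admissibility, $z_i^p-z_i-\varphi_i$ is then integral as well, which gives $v(z_i)$. As $p\nmid b$, the valuations of $1,z_i,\dots,z_i^{p-1}$ are distinct modulo $v(F_i^\times)$. This proves (\ref{orthogonal}) and the total ramification. By Lemma \ref{AS} a generator of $\gal(N_i/F_i)$ moves $z_i$ by a unit, so the break of $N_i/F_i$ is $b$.
\end{proof}

The additivity of $\delta$ now gives
\begin{equation}\label{deltaN}
\delta(N_j/N_i)=\delta(F_j/F_i)-(p-1)\bigl(b/p^{i+1}-b/p^{j+1}\bigr)\qquad(i\le j).
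\end{equation}

Let $D$ be the $F_r$-linear endomorphism of $N$ with $D(Y^k)=kY^{k-1}$ for $0\le k<p$. Then also $D(z_i^k)=kz_i^{k-1}$ for $k<p$. By (\ref{orthogonal}) we have $v(D\alpha)\ge v(\alpha)+\beta$. The traces $\Tr_{N_j/N_i}$ act on the coefficients of polynomials in $Y$, and so they commute with $D$.

We write $\alpha\approx_w\alpha'$ if $v(\alpha-\alpha')\ge w+O(b)$, and $\approx$ for $\approx_0$. By Lemma \ref{trace} and (\ref{deltaN}), applying $\Tr_{N_j/N_i}$ turns $\approx_w$ into $\approx_{w+\delta(F_j/F_i)}$.

\begin{lemma}\label{integrate}
Let $\alpha\in N_i$ and $1\le j\le p$, and suppose that $D^j\alpha\approx_w0$. Then $\alpha\approx_w\sum_{k<j}\lambda_kz_i^k$ with $\lambda_k\in F_i$ and $v(\lambda_kz_i^k)\ge v(\alpha)$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_{k<p}\lambda_kz_i^k$. For $j\le k<p$ the integer $k!/(k-j)!$ is prime to $p$. Hence (\ref{orthogonal}) gives $v(\lambda_kz_i^k)\ge v(D^j\alpha)+jv(z_i)$ for these $k$, and $v(\lambda_kz_i^k)\ge v(\alpha)$ for all $k$.
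\end{proof}

\subsection{The extension $L/K$}

The extension $N/K$ is not cyclic. We now construct a cyclic extension which it approximates well enough for our purpose.

\begin{prop}\label{model}
There exist a totally ramified Galois extension $L/K$ with group $G$ and a real number
\[
\kappa=-u/p^{r+1}+O(b)
\]
with the following property. A pair $(a,a')\in K\times K$ lies in $R(\oo_L)$ if and only if the system of Section \ref{def R} is solvable after the substitutions
\[
V_{i+1}=N_i,\quad A=N(\kappa),\quad B=N(0),\quad\nabla=D,\quad T=\Tr_{N/N_0}
\]
and, for $p=3$, $T'=\Tr_{N/N_1}$ and $T''=\Tr_{N_1/N_0}$.
\end{prop}

\begin{proof}
Put $q=p^{n-1}$. We first embed $N_0$ in a cyclic extension of small conductor. Let $\chi$ be a character of $K^\times$ defining $N_0$; its break is $b$. Since $e/b$ is large, the $q$-th power of a principal unit of level $i\le b$ has level exactly $qi$. Hence $x^q\in U_K^{(qb+1)}$ implies $x\in U_K^{(b+1)}$. The rule $x^q\mapsto\chi(x)$ therefore defines a character on the $q$-th powers in $K^\times/U_K^{(qb+1)}$. Any extension of it to the whole group defines a cyclic extension $E/K$ of degree $p^n$ which contains $N_0$ and whose upper breaks are at most $qb$. It is totally ramified because $N_0/K$ is. By (\ref{recursion}) and Lemma \ref{trace} there is $\eta\in E$ with
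\[
\Tr_{E/N_0}(\eta)=1,\qquad v(\eta)=O(b).
\]

The fields $N_0$ and $F_1$ have different breaks, so $E\cap F=K$. Write $\gal(EF/K)=\langle\sigma\rangle\times\langle\rho\rangle$, where $\sigma$ fixes $F$, $\rho$ fixes $E$, and $\sigma$ acts on $Y$ as in Lemma \ref{AS}. Let $L$ be the fixed field of $\sigma^p\rho^{-1}$. Then $L\supseteq N_0$, the group $\gal(L/K)$ is cyclic of order $p^n$ with generator $\sigma$, and $\sigma^p=\rho$ on $L$. In particular $L/K$ is totally ramified. We write $L_i$ for its subfield of degree $p^i$ over $K$.

For $j\ge2$, a character of $\gal(L/K)$ of order $p^j$ is the product of a character of $\gal(E/K)$ and a character of $\gal(F/K)$ of order $p^{j-1}$. As $u>qb$, the upper breaks of $L/K$ are $b$ followed by those of $F/K$. By (\ref{recursion}) and (\ref{top}), the number $\kappa:=\delta(L/L_{n-1})-e$ has the required size. For $M=\oo_L$, Lemma \ref{trace} gives
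\[
V_i=L_i,\qquad A=L_{r+1}(\kappa),\qquad B=L_{r+1}(0).
\]

For $\alpha\in N$ we define
\[
\iota(\alpha):=\Tr_{EF/L}(\eta\alpha)=\sum_{j=0}^{q-1}\sigma^{pj}(\eta)\rho^{-j}(\alpha).
\]
The map $\iota$ is $N_0$-linear, is the identity on $N_0$ and commutes with $\rho$. Hence it maps $N_i$ into $L_{i+1}$, and it carries the traces in the statement to the operators $T$, $T'$, $T''$.

By (\ref{orthogonal}), the coefficients of $\alpha$ as a polynomial in $Y$ have valuation at least $v(\alpha)+O(b)$. Applying (\ref{almost fixed}) to them in the identity $\iota(\alpha)-\alpha=\sum_j\sigma^{pj}(\eta)(\rho^{-j}\alpha-\alpha)$, we get
\begin{equation}\label{close}
v(\iota(\alpha)-\alpha)\ge v(\alpha)+u/p^r+O(b).
\end{equation}
So $\iota$ preserves valuations. By a comparison of degrees it maps $N_i$ bijectively onto $L_{i+1}$.

It remains to compare $\nabla$ with $D$. Let $S$ be the $F_r$-linear endomorphism of $N$ with $S(z^k)=(z+1)^k$ for $k<p$. It does not decrease valuations, and $v(\sigma\alpha-S\alpha)\ge v(\alpha)+e-b$ by Lemma \ref{AS} and (\ref{orthogonal}). On polynomials of degree less than $p$ one has $D=\sum_{i=1}^{p-1}(-1)^{i-1}(S-1)^i/i$. Therefore $v(\nabla\alpha-D\alpha)\ge v(\alpha)+e-b$. Together with (\ref{close}) this yields
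\[
v(\nabla\iota(\alpha)-\iota(D\alpha))\ge v(\alpha)+u/p^r+O(b).
\]
For $\alpha\in N(\kappa)$ the right hand side is positive. Thus the isomorphism $N(\kappa)/N(0)\to A/B$ induced by $\iota$ carries $D$ to $\nabla$. The systems depend on $\nabla$ only through its action on $A/B$, so the proposition follows.
\end{proof}

\section{The computation of $R(\oo_L)$}\label{computation}

In this section $A$, $B$, $T$, $T'$ and $T''$ have the meaning given to them in Proposition \ref{model}. We will use two facts repeatedly. First, $TB=N_0(\tau+O(b))$ by Lemma \ref{trace} and (\ref{deltaN}). Second, $-\kappa/b$ is large, so a relation $\approx_w$ implies a congruence modulo elements of valuation at least $w+\kappa+O(b)$.

\subsection{The case $p=2$}

Here $\beta=b/8$ and $\kappa=-u/8+O(b)$. Take any $\varphi_2\in F_2$ of valuation $-2\beta$, and let $\varphi_1$ and $\varphi_0$ be its norms. Put $\gamma:=-T(\varphi_2)/2\in K$. Since $\tau-2\beta=(5u+2-b)/4$ is an integer, Lemma \ref{trace} b) gives
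\[
v(\gamma)=\tau-2\beta-e\in\{1,2\}.
\]

\begin{prop}\label{case2}
The first projection of $R(\oo_L)$ is $K(\kappa+\beta)$, and $v(a'-\gamma a)\ge\kappa+2\beta$ for all $(a,a')\in R(\oo_L)$.
\end{prop}

\begin{proof}
We have $Tz-2\gamma=4Y-2\Tr_{F_1/K}(\varphi_1)$. By (\ref{deltaF}) this has valuation at least $e+u/2+O(b)=\tau+u/2+O(b)$. Hence
\begin{equation}\label{Taz}
T(az)\equiv2\gamma a\pmod{TB}\qquad\text{for }a\in K(\kappa).
\end{equation}
If $a\in K(\kappa+\beta)$, then $\alpha=az$ lies in $A$ and solves (\ref{sys2}) for the pair $(a,\gamma a)$.

Conversely, let $\alpha$ solve (\ref{sys2}) for $(a,a')$. From $a\equiv D\alpha$ we get $v(a)\ge\kappa+\beta$. Lemma \ref{integrate}, applied to $\alpha-az$, gives $\alpha\approx az+\lambda$ with $\lambda\in F_2(\kappa)$. By (\ref{Taz}) we obtain $2a'\approx_\tau2\gamma a+T\lambda$. Since $v(T\lambda)\ge\kappa+\tau$, it follows that $v(a'-\gamma a)\ge\kappa+\tau-e>\kappa+2\beta$.
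\end{proof}

\subsection{The case $p\ge5$}

Here $\beta=b/p^2$, $\tau=u-u/p$ and $\kappa=-u/p^2+O(b)$. On $F_1=K(W)$ the map $T$ is the trace to $K$. We fix $\Delta$ with $\beta\le\Delta\le3\beta/2$ and $p\beta+\Delta\in\Z$.

\begin{lemma}\label{moments}
There is $\varphi\in F_1$ of valuation $-p\beta$ such that the traces $m_k:=T(\varphi^k)$ satisfy
\[
v(m_k)=\tau-kp\beta+(3-k)\Delta\qquad(k=1,2,3),
\]
and such that $\gamma:=1-\dfrac{4m_1m_3}{3m_2^2}$ has valuation $1$.
\end{lemma}

\begin{proof}
Newton's identities give $T(W^i)=0$ for $1\le i\le p-2$. Choose $g$ with $1\le g\le p-2$ and $3g\equiv-1\pmod p$. Then $2g\notin\{p-1,p\}$, and for $2g>p$ we have $W^{2g}=W^{2g-p+1}+W^{2g-p}/p$. Hence $T(W^g)=T(W^{2g})=0$.

Since $gu\equiv b\pmod p$, we can define $\vartheta:=\pi^{(gu-b)/p}W^g$. It has valuation $-p\beta$, and $T(\vartheta)=T(\vartheta^2)=0$. The number $\tau-3p\beta=u-(u+3b)/p$ is an integer, so it is the valuation of $\nu:=T(\vartheta^3)$ by Lemma \ref{trace} b). Put $\varepsilon:=\pi^{p\beta+\Delta}$, so that $v(\varepsilon\vartheta)=\Delta\ge2$, and set
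\[
\varphi:=\vartheta+\varepsilon\vartheta^2+3(1-\pi)\varepsilon^2\vartheta^3 .
\]
Expanding the powers of $\varphi$ and using Lemma \ref{trace} a), we find
\[
m_1=3(1-\pi)\varepsilon^2\nu,\qquad m_2\in2\varepsilon\nu U_K^{(2)},\qquad m_3\in\nu U_K^{(2)} .
\]
This gives the valuations of the $m_k$ and shows that $\gamma\equiv\pi\pmod{\p_K^2}$.
\end{proof}

We use the admissible sequence $\varphi_1=\varphi$, $\varphi_0=\Nm_{F_1/K}(\varphi)$, so that $z=Y-\varphi$. Expanding $(Y-\varphi)^i$ shows that
\begin{equation}\label{Tz}
v(T(\lambda z^i))\ge v(\lambda)+\tau-ip\beta\qquad(\lambda\in F_1).
\end{equation}
For $x=x_0+x_1Y$ with $x_0,x_1\in K$ we define
\begin{gather*}
J(x):=\tfrac12(x_0+x_1\varphi)z^2+\tfrac16x_1z^3,\\
\ell_0(x):=\tfrac12x_0m_2+\tfrac13x_1m_3,\qquad
\ell_1(x):=x_0m_1+\tfrac12x_1m_2 .
\end{gather*}
Then $D^2J(x)=x$ and $v(J(x))\ge v(x)-2\beta$. For $a'\in K$ the definition of $\gamma$ gives
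\begin{equation}\label{eliminate}
\gamma x_0-a'=\frac{2}{m_2}\,\ell_0(x-a')-\frac{4m_3}{3m_2^2}\,\ell_1(x).
\end{equation}

\begin{lemma}\label{TJ}
If $v(x)\ge\kappa$, then
\[
TJ(x)\equiv\ell_0(x)-\ell_1(x)Y,\qquad TDJ(x)\equiv-\ell_1(x)\pmod{TB}.
\]
\end{lemma}

\begin{proof}
Let $h(X)=x_0X^2/2+x_1X^3/6$. By Taylor's formula we have $J(x)=h(Y)-h(\varphi)-h'(\varphi)(Y-\varphi)$. Therefore
\[
TJ(x)=p\,h(Y)+\ell_0(x)-\ell_1(x)Y,\qquad TDJ(x)=p\,h'(Y)-\ell_1(x).
\]
The terms $p\,h(Y)$ and $p\,h'(Y)$ have valuation at least $e+\kappa+O(b)=\tau+u/p-u/p^2+O(b)$, so they lie in $TB$.
\end{proof}

\begin{prop}\label{case5}
The first projection of $R(\oo_L)$ is $K(\kappa+2\beta)$, and $v(a'-\gamma a)\ge\kappa+5\beta/2$ for all $(a,a')\in R(\oo_L)$.
\end{prop}

\begin{proof}
Let $a\in K(\kappa+2\beta)$. We solve (\ref{sys5}) for $a'=\gamma a$. Put $s_1:=-2am_1/m_2$ and $s:=a+s_1Y$. Then $\ell_1(s)=0$ and $v(s_1Y)=v(a)+\Delta\ge\kappa+3\beta$. Hence the elements
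\[
\alpha_1:=s_1\bigl(\tfrac16\varphi z^3+\tfrac1{24}z^4\bigr),\qquad\alpha_2:=J(s),\qquad\alpha_3:=J(s-a')
\]
lie in $A$ and satisfy the first line of (\ref{sys5}). Moreover $D^2s=0$, and $TD\alpha_2\in TB$ by Lemma \ref{TJ}.

By (\ref{eliminate}) we have $\ell_0(s-a')=0$, so Lemma \ref{TJ} also gives $T\alpha_3\equiv a'm_1Y\pmod{TB}$. Define $\lambda\in F_1$ by $T(\lambda\varphi)=-a'm_1/2$ and $T(\lambda\varphi^k)=0$ for $0\le k<p$, $k\ne1$. By Lemma \ref{trace} c),
\[
v(\lambda)=v(a'm_1)+p\beta-\tau=v(a')+2\Delta\ge\kappa+4\beta .
\]
Thus $\alpha_4:=\lambda z^4/12$ lies in $A$. It satisfies $D^5\alpha_4=0$ and $TD^2\alpha_4=T(\lambda(Y-\varphi)^2)=a'm_1Y$. This completes the solution.

Conversely, suppose that (\ref{sys5}) has a solution for $(a,a')$. By Lemma \ref{integrate} we have $s\approx x=x_0+x_1Y$ with $x_0,x_1\in K$. Since $D$ raises valuations by at least $\beta$, the first line of (\ref{sys5}) gives
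\begin{equation}\label{first line}
v(x_0-a)\ge\kappa+3\beta,\qquad v(x)\ge\kappa+2\beta,\qquad v(x-a')\ge\kappa+2\beta .
\end{equation}
In particular $a\in K(\kappa+2\beta)$, and $J(x)$ and $J(x-a')$ lie in $A$.

Lemma \ref{integrate}, applied to $\alpha_2-J(x)$, shows that $D\alpha_2\approx DJ(x)+\lambda$ with $\lambda\in F_1(\kappa+\beta)$. Since $TD\alpha_2\in TB$, Lemma \ref{TJ} gives $\ell_1(x)\approx_\tau T\lambda$. Hence
\begin{equation}\label{l1}
v(\ell_1(x))\ge\kappa+\tau+\beta .
\end{equation}
Applying Lemma \ref{integrate} to $\alpha_3-J(x-a')$ and to $\alpha_4$, we obtain
\[
\alpha_3\approx J(x-a')+\lambda_0+\lambda_1z,\qquad D^2\alpha_4\approx\lambda_0'+\lambda_1'z+\lambda_2'z^2,
\]
with $\lambda_i\in F_1(\kappa+i\beta)$ and $\lambda'_i\in F_1(\kappa+(i+2)\beta)$. By (\ref{Tz}), the traces of all five terms $\lambda_iz^i$, $\lambda_i'z^i$ have valuation at least $\kappa+\tau+(4-2p)\beta$. The last congruence of (\ref{sys5}), Lemma \ref{TJ} and (\ref{orthogonal}) now give
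\begin{equation}\label{l0}
v(\ell_0(x-a'))\ge\kappa+\tau+(4-2p)\beta .
\end{equation}
We insert (\ref{l1}) and (\ref{l0}) in (\ref{eliminate}) and use Lemma \ref{moments}. The result is
\[
v(\gamma x_0-a')\ge\kappa+\min\bigl(4\beta-\Delta,\ (p+1)\beta-2\Delta\bigr)\ge\kappa+5\beta/2 .
\]
By (\ref{first line}) we may replace $x_0$ by $a$ in this inequality.
\end{proof}

\subsection{The case $p=3$}

Here $\beta=b/27$ and $\kappa=-u/27+O(b)$. The valuations of $z$, $z_1$ and $Y$ are $-\beta$, $-3\beta$ and $-9\beta$. We put
\[
\tau':=\delta(F_2/F_1)=8u/9,\qquad\tau'':=\delta(F_1/K)=2u/3,
\]
so that $\tau=\tau'+\tau''$. By Lemma \ref{trace} and (\ref{deltaN}),
\begin{equation}\label{TA}
T'A=N_1(\kappa+\tau'-4\beta),\qquad T'B=N_1(\tau'-4\beta).
\end{equation}
The number $d:=\tau''-\tau'+3\beta=(b-2u)/9$ is an integer.

\begin{lemma}\label{choice3}
There are an admissible sequence and an element $\xi\in F_1$ of valuation $1/3$ with the following properties.

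a) The element $\mu:=T'(\varphi_2)\in F_1$ has valuation $\tau'-3\beta$.

b) For $x\in F_1$ we have $T''(\xi x)=0$ if and only if $x\in K+K\varphi_1$.

c) We have $T''(1/\mu)=\pi^d$ and $T''(\xi/\mu)=T''(\xi^2/\mu)=\pi^{d+1}$.
\end{lemma}

\begin{proof}
Take any $\vartheta_2\in F_2$ of valuation $-3\beta$ and put $\vartheta_1:=\Nm_{F_2/F_1}(\vartheta_2)$. Since $\tau'-3\beta=\tau''-d\in\frac13\Z$, Lemma \ref{trace} b) gives $v(T'\vartheta_2)=\tau'-3\beta$. Choose $\xi\in F_1^\times$ with $T''(\xi)=T''(\xi\vartheta_1)=0$. By Lemma \ref{trace} c), $v(\xi)\equiv2(b-u)/3\equiv1/3\pmod\Z$. After multiplying $\xi$ by a power of $\pi$ we may assume that $v(\xi)=1/3$.

The equations in c) determine an element $\mu\in F_1^\times$, and Lemma \ref{trace} c) gives $v(\mu)=\tau''-d$. Hence $\varepsilon:=\mu/T'(\vartheta_2)$ is a unit of $F_1$. We set
\[
\varphi_2:=\varepsilon\vartheta_2,\qquad\varphi_1:=\Nm_{F_1/K}(\varepsilon)\vartheta_1,\qquad\varphi_0:=\Nm_{F_1/K}(\varphi_1).
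\]
This sequence is admissible by (\ref{norm}), and $T'(\varphi_2)=\mu$. Finally, b) holds because $K\varphi_1=K\vartheta_1$.
\end{proof}

We use this sequence. For $x\in F_1(\kappa+\beta)$ and $y\in K(\kappa+6\beta)$ we put
\[
J(x,y):=xz+\tfrac12yz_1^2\in A .
\]
We have $T'z=3z_1-\mu$. The element $3(xz_1+\frac12yz_1^2)$ has valuation at least $e+\kappa+O(b)=\tau'+2u/27+O(b)$, so it lies in $T'B$. Therefore
\begin{equation}\label{J3}
DJ(x,y)=x+yz_1,\qquad T'J(x,y)\equiv-\mu x\pmod{T'B}.
\end{equation}

\begin{prop}\label{case3}
The first projection of $R(\oo_L)$ is the ideal $I:=K(\kappa+\tau'-\beta-1/3)$, and $v(a'-\pi a)\ge\kappa+\tau'$ for all $(a,a')\in R(\oo_L)$.
\end{prop}

\begin{proof}
Let $a\in I$. We solve (\ref{sys3}) for $a'=\pi a$. By (\ref{TA}) there is $\alpha_3\in A$ with $T'\alpha_3=-a\xi z_1$. Then $T'D\alpha_3=-a\xi$ and $T'D^2\alpha_3=0$. Lemma \ref{choice3} b) gives $T\alpha_3=-aT''(\xi(Y-\varphi_1))=0$. The elements
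\[
x:=a(\xi-1)/\mu,\qquad x':=a(\xi-\pi)/\mu
\]
lie in $F_1(\kappa+\beta)$. By Lemma \ref{choice3} we have $T''x'=0$ and $x=x_0+x_1\varphi_1$ with $x_0,x_1\in K$. Here $v(x_1)\ge\kappa+10\beta$. We set
\[
s:=x_0+x_1Y=x+x_1z_1,\quad s':=x',\quad\alpha_1:=J(x,x_1),\quad\alpha_2:=J(x',0).
\]
By (\ref{J3}) these elements solve (\ref{sys3}).

Conversely, suppose that (\ref{sys3}) has a solution for $(a,a')$. By (\ref{TA}) and Lemma \ref{integrate},
\[
T'\alpha_3\approx_{\tau'}\lambda+tz_1\quad\text{with }\lambda\in F_1(\kappa+\tau'-4\beta),\ t\in F_1(\kappa+\tau'-\beta).
\]
In particular $T'D\alpha_3\approx_{\tau'}t$. The condition $T\alpha_3\in TB$ gives
\[
T''\lambda-T''(t\varphi_1)+T''(t)Y\approx_\tau0 .
\]
Hence $T''t\approx_\tau0$ and $v(T''(t\varphi_1))\ge\kappa+\tau-4\beta$. Choose $c\in K$ with $T''((t+c\xi)\varphi_1^2)=0$. Lemma \ref{trace} c) and Lemma \ref{choice3} b) show that
\begin{equation}\label{t}
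v(t+c\xi)\ge\kappa+\tau'+5\beta .
\end{equation}
It follows that $c\in I$.

Next, $D^2s\equiv D^3\alpha_1=0\pmod B$. So Lemma \ref{integrate} gives $s\approx x_0+x_1Y$ with $x_0,x_1\in K$, where both terms have valuation at least $\kappa+\beta$. Put $x:=x_0+x_1\varphi_1$. The same lemma gives $s'\approx x'$ with $x'\in F_1(\kappa+\beta)$, and the last condition of (\ref{sys3}) shows that $T''x'\approx_{\tau''}0$. Applying Lemma \ref{integrate} twice more, we find
\[
\alpha_1\approx J(x,x_1)+\lambda_1,\qquad\alpha_2\approx J(x',0)+\lambda_2\qquad\text{with }\lambda_1,\lambda_2\in F_2(\kappa).
\]
We substitute this in the second line of (\ref{sys3}), use (\ref{J3}), (\ref{t}) and $v(T'\lambda_i)\ge\kappa+\tau'$, and divide by $\mu$. This yields
\[
v\Bigl(\frac{a-c\xi}{\mu}+x\Bigr)\ge\kappa+3\beta,\qquad
v\Bigl(\frac{a'-c\xi}{\mu}+x'\Bigr)\ge\kappa+3\beta .
\]
Now multiply the first element by $\xi$ and apply $T''$ to both. By Lemma \ref{choice3},
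\[
v\bigl((a-c)\pi^{d+1}\bigr)\ge\kappa+3\beta+\tau'',\qquad
v\bigl((a'-\pi c)\pi^{d}\bigr)\ge\kappa+3\beta+\tau''.
\]
By the definition of $d$, both $\pi(a-c)$ and $a'-\pi c$ lie in $K(\kappa+\tau')$. Thus $v(a'-\pi a)\ge\kappa+\tau'$. Finally $a\in I$, because $c\in I$ and $\beta\ge2$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{case2}, \ref{case5} and \ref{case3}, the hypotheses of Lemma \ref{criterion} hold with $t\le2$ and $m=\lfloor\beta/2\rfloor$. Hence $\oo_L$ has an indecomposable summand of rank at least $\frac12\lfloor b/(2p^{r+1})\rfloor$. Since $b$ can be taken arbitrarily large, the theorem follows.\qed

\subsection{Non-cyclic groups}

We now drop the notation of Section \ref{setting}. For a finite $p$-group $H$, let $\calS^{\rm loc}(H)$ be the set of classes of indecomposable $\Z_p[H]$-summands of the rings $\oo_L$, where $L/K$ runs through the Galois extensions of $p$-adic fields with group $H$.

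The following proof is a rank variety argument in the sense of Carlson \cite{Carlson}. It uses two known results. First, if $L/K$ is a Galois extension of $p$-adic fields with group $H$ whose second lower ramification group is trivial, then $\p_L$ is free over $\oo_K[H]$ (\cite[Th.~1.1]{Koeck}). Second, let $H=\langle g_1,g_2\rangle\cong C_p\times C_p$. By Dade's lemma \cite{Dade}, a finitely generated $\overline\F_p[H]$-module is free if it is free over each of the subalgebras
\[
\Lambda_c:=\overline\F_p[\,c_1(g_1-1)+c_2(g_2-1)\,],\qquad c=(c_1,c_2)\in\overline\F_p^{\,2}\setminus\{0\}.
\]

\begin{prop}\label{noncyclic}
The set $\calS^{\rm loc}(H)$ is infinite if $H$ is $C_p\times C_p$ or the quaternion group $Q_8$.
\end{prop}

\begin{proof}
Let $\bar\omega\in\overline\F_p\setminus\F_p$. Let $K/\Q_p$ be the unramified extension with residue field $k=\F_p(\bar\omega)$, and let $\omega\in\oo_K$ lift $\bar\omega$. Put $L=K(Y,W)$, where $Y^p-Y=1/p$ and $W^p-W=\omega^p/p$. For $z=W-\omega Y$ the element $z^p-z-(\omega-\omega^p)Y$ is integral. Hence $L/K$ is totally ramified of degree $p^2$ with uniformizer $1/z$. By Lemma \ref{AS} its Galois group $H\cong C_p\times C_p$ has generators with
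\[
(g_1-1)z\equiv-\omega,\qquad(g_2-1)z\equiv1\pmod{\p_L}.
\]
So $(g-1)z$ is a unit for every $g\ne1$. The second ramification group is therefore trivial, and $\p_L$ is free.

Put $M_\omega:=\p_L^{1-p}$ and $X:=M_\omega/\p_L$. The $k[H]$-module $X$ has the basis $1,z,\dots,z^{p-1}$. Its dimension shows that it is not free, and so it is not cohomologically trivial. Hence $M_\omega$ has a non-projective indecomposable summand.

For an embedding $j\colon k\to\overline\F_p$, the generator of $\Lambda_c$ acts on $\overline\F_p\otimes_{k,j}X$ by
\[
z^i\longmapsto i\bigl(c_2-c_1j(\bar\omega)\bigr)z^{i-1}+\text{lower powers of }z .
\]
Thus $\overline\F_p\otimes_{\F_p}X$ is free over $\Lambda_c$ unless $c_2/c_1$ is conjugate to $\bar\omega$. Free $\Lambda_c$-modules are also injective, so the exact sequence
\[
0\to X\to\p_L/p\,\p_L\to M_\omega/pM_\omega\to X\to0
\]
shows that the same holds for $\overline\F_p\otimes M_\omega$. If $\bar\omega$ and $\bar\omega'$ are not conjugate, then by Dade's lemma every common summand of $M_\omega$ and $M_{\omega'}$ is projective. Consequently the lattices $M_\omega$ have infinitely many non-isomorphic indecomposable summands.

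To pass from ideals to valuation rings, let $t=p^2+1$ and $\varpi^t=p$. Then $L(\varpi)/K(\varpi)$ has group $H$, and
\[
\oo_{L(\varpi)}=\bigoplus_{i=0}^{t-1}\varpi^i\,\p_L^{-\lfloor ip^2/t\rfloor}.
\]
The term with $i=p$ is isomorphic to $M_\omega$. This settles the case $C_p\times C_p$.

Finally, let $L/K$ be any biquadratic extension of $2$-adic fields which is totally ramified, and let $K'/K$ be the unramified quadratic extension. The obstruction to embedding $L/K$ in a $Q_8$-extension lies in $\mathrm{Br}(K)[2]$, so it vanishes over $K'$. Hence $LK'/K'$ is contained in a $Q_8$-extension $\tilde L/K'$. The invariants of $\oo_{\tilde L}$ under the centre of $Q_8$ form the lattice $\oo_{LK'}\cong\oo_L^{\oplus2}$. If $\calS^{\rm loc}(Q_8)$ were finite, these lattices would have only finitely many indecomposable summands. This contradicts the examples above.
\end{proof}

\subsection{Proofs of Theorem \ref{classification} and Corollary \ref{global}}

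\begin{lemma}\label{globalize}
Let $H$ be a $p$-subgroup of a finite group $G$. If $\calS_p(G)$ is finite, then so is $\calS^{\rm loc}(H)$.
\end{lemma}

\begin{proof}
Let $N/N'$ be an extension of $p$-adic fields with group $H$, and let $k$ be a number field with completion $N'$. Put $m=|G|$. By weak approximation and Krasner's lemma there is $f\in k[X]$ of degree $m$ with $N'[X]/(f)\cong N^{[G:H]}$. Prescribing factorization types at auxiliary primes, we may also assume that the splitting field $L$ of $f$ has group $S_m$ over $k$.

The decomposition groups above the given place are isomorphic to $H$ and act freely on the roots. Embed $G$ in $S_m$ by the regular representation. For a suitable numbering of the roots, one of these decomposition groups is the subgroup $H\le G$, with its given action on $N$. Then $L/L^G$ has group $G$, and $\oo_N$ is a $\Z_p[H]$-summand of $\Z_p\otimes\oo_L$. By the Krull--Schmidt theorem, every member of $\calS^{\rm loc}(H)$ is thus a summand of the restriction of a member of $\calS_p(G)$.
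\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that $P$ is cyclic of order at most $p^2$ or of order $8$. Then $\calS_p(P)$ is finite by \cite{HR} and \cite{Elder06}, respectively. Let $L/K$ have group $G$. Since $[G:P]$ is prime to $p$, the lattice $\Z_p\otimes\oo_L$ is a summand of the lattice induced from its restriction to $P$. Considering the extension $L/L^P$, we see that every member of $\calS_p(G)$ is a summand of a lattice induced from a member of $\calS_p(P)$. Hence $\calS_p(G)$ is finite.

In every other case allowed by the theorem, $P$ has a subgroup $H$ which is $C_p\times C_p$, or $Q_8$, or cyclic of the order $p^n$ given in Theorem \ref{main}. By Proposition \ref{noncyclic} and Theorem \ref{main}, the set $\calS^{\rm loc}(H)$ is infinite. Lemma \ref{globalize} shows that $\calS_p(G)$ is infinite as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
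We may assume that $G\neq1$. By Theorem \ref{classification} it suffices to show that $\calS(G)$ is finite if and only if $\calS_p(G)$ is finite for all $p$ dividing $|G|$. Every member of $\calS_p(G)$ is a summand of the completion of a member of $\calS(G)$, which proves one direction.

For the converse we use the argument of Jones \cite{Jones}. To $X\in\calS(G)$ we attach the vector of multiplicities of the members of $\calS_p(G)$ in $\Z_p\otimes X$, for all $p$ dividing $|G|$. Suppose that the vector of $X$ is componentwise at most that of $X'$. Then $X$ is locally a direct summand of $X'$, and so $X'$ has a direct summand in the genus of $X$ (\cite[\S31A]{CR}). As $X'$ is indecomposable, the two vectors are equal. By Dickson's lemma only finitely many vectors occur. Hence the members of $\calS(G)$ have bounded rank, and $\calS(G)$ is finite by the Jordan--Zassenhaus theorem.
\end{proof}

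\begin{thebibliography}{99}

\bibitem{BE} N.~P.~Byott and G.~G.~Elder, Biquadratic extensions with one break, \emph{Canad. Math. Bull.} 45 (2002), 168--179.

\bibitem{Carlson} J.~F.~Carlson, The varieties and the cohomology ring of a module, \emph{J. Algebra} 85 (1983), 104--143.

\bibitem{CR} C.~W.~Curtis and I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, New York, 1981.

\bibitem{Dade} E.~C.~Dade, Endo-permutation modules over $p$-groups II, \emph{Ann. of Math.} 108 (1978), 317--346.

\bibitem{Elder95} G.~G.~Elder, Galois module structure of ideals in wildly ramified cyclic extensions of degree $p^2$, \emph{Ann. Inst. Fourier} 45 (1995), 625--647.

\bibitem{Elder98} G.~G.~Elder, Galois module structure of ambiguous ideals in biquadratic extensions, \emph{Canad. J. Math.} 50 (1998), 1007--1047.

\bibitem{Elder02} G.~G.~Elder, On Galois structure of the integers in cyclic extensions of local number fields, \emph{J. Th\'eor. Nombres Bordeaux} 14 (2002), 113--149.

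\bibitem{Elder06} G.~G.~Elder, The Galois structure of ambiguous ideals in cyclic extensions of degree $8$, arXiv:math/0602060.

\bibitem{Garnek} J.~Garnek, Indecomposable direct summands of cohomologies of curves, arXiv:2410.03319.

\bibitem{GP} I.~M.~Gelfand and V.~A.~Ponomarev, Indecomposable representations of the Lorentz group, \emph{Russian Math. Surveys} 23 (1968), no.~2, 1--58.

\bibitem{HR} A.~Heller and I.~Reiner, Representations of cyclic groups in rings of integers I, II, \emph{Ann. of Math.} 76 (1962), 73--92, and 77 (1963), 318--328.

\bibitem{Jones} A.~Jones, Groups with a finite number of indecomposable integral representations, \emph{Michigan Math. J.} 10 (1963), 257--261.

\bibitem{Koeck} B.~K\"ock, Galois structure of Zariski cohomology for weakly ramified covers of curves, \emph{Amer. J. Math.} 126 (2004), 1085--1107.

\bibitem{MW} R.~E.~MacKenzie and G.~Whaples, Artin--Schreier equations in characteristic zero, \emph{Amer. J. Math.} 78 (1956), 473--485.

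\bibitem{RVM} M.~Rzedowski-Calder\'on, G.~D.~Villa-Salvador and M.~L.~Madan, Galois module structure of rings of integers, \emph{Math. Z.} 204 (1990), 401--424.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, New York, 1979.

\end{thebibliography}
\end{document}
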